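# A short proof of the Foss–Schulte limit theorem for autoregressive sequences with restart

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foss and Schulte determined the limiting stationary law of a nearly critical autoregressive sequence in $\mathbb R^d$ that restarts whenever it hits a neighbourhood of the origin. We give a short, self-contained proof of their theorem under the original hypotheses. Convergence follows from one telescoping identity and one pathwise inequality. The multidimensional density computation turns out to be unnecessary, because we show that for $d\ge2$ the continuous part of the limit is always Gaussian.

## 1. The theorem

Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d. vectors in $\mathbb R^d$ with $\mathbb E\xi=0$, $\mathbb E|\xi|^2<\infty$ and nonsingular covariance matrix $\Sigma$. Fix $a>0$. Let $\alpha_m$ be positive square-integrable random variables and $\beta_m$ constants such that, as $m\to\infty$,

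$$
1-\mathbb E\alpha_m\sim \frac am,\qquad 1-\mathbb E\alpha_m^2\sim\frac{2a}m,\qquad \beta_m\sim\frac1{\sqrt m}. \tag{1}
$$

Let $A$ be a measurable set with $B(0,\underline r)\subseteq A\subseteq B(0,\overline r)$, where $0<\underline r\le\overline r<\infty$. Put $D_m=\gamma_mA$, with arbitrary $\gamma_m>0$.

For each $m$, let $(\alpha_{m,n})_{n\ge1}$ be i.i.d. copies of $\alpha_m$, independent of $(\xi_n)$. The *free recursion* and its hitting time are

$$
X^m_0=0,\qquad X^m_{n}=\alpha_{m,n}X^m_{n-1}+\beta_m\xi_{n},\qquad \tau_m=\min\{n\ge1:X_n^m\in D_m\}.
$$

The *restarted chain* moves from $y$ to $\alpha_m y\mathbf 1\{y\notin D_m\}+\beta_m\xi$, using fresh independent copies of $\alpha_m$ and $\xi$ at each step. For large $m$ it has a unique stationary law, by the lemma in Section 3. Let $Y_m$ have this law.

Write

$$
\sigma(u)=\sqrt{\frac{u^T\Sigma u}{2a}},\qquad q(x)=x^T\Sigma^{-1}x,\qquad F(t)=e^{-t^2/2}\int_0^te^{s^2/2}\,ds,
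$$

and let $g(x)=(a/\pi)^{d/2}(\det\Sigma)^{-1/2}e^{-aq(x)}$ be the density of $\mathcal N(0,\Sigma/(2a))$.

**Theorem.** *Suppose that $\mathbb EY_m\to\mu\in\mathbb R^d$ and $\mathbb E\tau_m\to\widehat\tau\in[1,\infty]$. If $\widehat\tau=\infty$, put $p=1$. If $\widehat\tau<\infty$, suppose also that $\tau_m\to\tau$ in probability, and put $p=1-\mathbb E\tau/\widehat\tau$.*

*Then $Y_m$ converges in distribution to $BZ$, where $B$ is Bernoulli$(p)$ and $Z$ is an independent, absolutely continuous vector with the following properties.*

**(i)** *Its characteristic function is*

$$
\varphi_Z(u)=e^{-\sigma(u)^2/2}+i\,\frac{\langle u,\mu\rangle}{p\,\sigma(u)}F(\sigma(u)).
$$

**(ii)** *Its density is $f_Z=g+\widetilde f$, where for $x\neq0$*

$$
\widetilde f(x)=\frac{\langle\Sigma^{-1}\mu,x\rangle}{p}\times
\begin{cases}
\dfrac{(-2)^{(d-1)/2}a^{(d+2)/2}}{\sqrt{\det\Sigma}\,\kappa_{d-1}(d-1)!!}\;h^{((d-1)/2)}(aq(x)),& d\text{ odd},\\[3mm]
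\dfrac{(-2)^{d/2}a^{(d+3)/2}}{\kappa_d\,d!!}\displaystyle\int_{\mathbb R}h^{(d/2)}\big(a(q(x)+z^2)\big)\,dz,& d\text{ even}.
\end{cases}
$$

*Here $h(s)=e^{-s}/\sqrt s$, $\kappa_k$ is the volume of the unit ball in $\mathbb R^k$, and $\kappa_0=0!!=1$.*

**(iii)** *For every $v\in\mathbb R^d$, $\langle v,Z\rangle\overset d=\sigma(v)B_v|N|$, where $N$ is standard normal and $B_v$ is an independent sign with*

$$
\mathbb P(B_v=\pm1)=\frac{1\pm\theta_v}2,\qquad \theta_v=\frac{\sqrt{\pi a}\,\langle v,\mu\rangle}{p\sqrt{v^T\Sigma v}}\in[-1,1].
$$

**(iv)** *If $d\ge2$, then $\mu=0$, and so $Z\sim\mathcal N(0,\Sigma/(2a))$.*

At $u=0$ or $v=0$ the quotients are read as $0$. If $p=0$, we show that $\mu=0$, and $\mu/p$ is read as $0$.

## 2. Previous work and what is new

The convergence and parts (i)–(iii) are Theorem 2.2 of Foss and Schulte [4]. Numbering and comparisons refer to the arXiv version of that paper. It contains the only two proofs I know of. The first, in its Section 4, uses characteristic functions. The second, in its Appendix B, uses moments. It requires $\xi$ and $\alpha_m$ to have moments of all orders, and it reuses the second-moment analysis and the density computation of the first.

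The present proof makes three simplifications.

1. **One identity and one domination replace the preliminary estimates.** In [4], the effect of the restart is computed in Lemmas 4.1, 4.2, 4.4 and Proposition 4.3. These involve a truncation with an iterated limit, and case distinctions on $\mathbb P(\tau>1)$ and on $\lim\gamma_m$. Here we telescope a compensated exponential over one cycle and bound the endpoint of the cycle pathwise by its first step. One application of dominated convergence then covers every sequence $\gamma_m$.

2. **We integrate before passing to the limit.** No subsequence is extracted, no uniqueness result for a partial differential equation is needed, and no candidate solution has to be verified.

3. **The multidimensional density computation disappears.** Section 4.3 of [4] integrates the proposed density over hyperplanes, treating odd and even dimensions separately. We prove (iv) in a few lines, which reduces (ii) to $d=1$.

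Part (iv) strengthens the theorem and appears to be new. The case $d>1$, $\mu\ne0$ is discussed in [4, Remark 5], and (iv) shows that it never occurs. We also construct the stationary law by a direct counting argument, avoiding the geometric recurrence estimates of [4, Appendix A].

Several ideas are borrowed. The limiting differential equation and the use of Wald's identity come from [4]. Inequality (6) below is a pathwise form of the observation behind their Lemma 4.1, and part (a) of Section 4 condenses their Lemma A.1. The cycle formula is classical [1, Chapter VI], and exponential test functions are standard in heavy-traffic analysis [2, 6]. Part (iv) has a known analogue for locally perturbed random walks, whose scaling limits can be skew when $d=1$ [5] but are typically unaffected when $d\ge2$ [3].

No result from these works is assumed below.

## 3. Proof of the theorem

By (1),

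$$
m\,\mathbb E(1-\alpha_m)\to a,\qquad m\,\mathbb E(1-\alpha_m)^2=2m(1-\mathbb E\alpha_m)-m(1-\mathbb E\alpha_m^2)\to0. \tag{2}
$$

We use the usual description of the stationary law as an average over one cycle. It is proved in Section 4.

**Lemma.** *For large $m$, $\mathbb E\tau_m<\infty$ and the restarted chain has a unique stationary law. This law, and the law of an auxiliary vector $V_m$, are given by*

$$
\mathbb Ef(Y_m)=\frac1{\mathbb E\tau_m}\mathbb E\sum_{n=1}^{\tau_m}f(X_n^m),\qquad
\mathbb Ef(V_m)=\frac1{\mathbb E\tau_m}\mathbb E\sum_{n=0}^{\tau_m-1}f(X_n^m). \tag{3}
$$

*Moreover, $\mathbb E|V_m|^2=O(1)$, and $Y_m\overset d=\alpha_mV_m+\beta_m\xi$ with $\alpha_m,V_m,\xi$ independent.*

Let $R_m=X^m_{\tau_m}$ be the endpoint of the cycle, and put

$$
f_u(x)=e^{i\langle u,x\rangle}-1-i\langle u,x\rangle .
$$

Since $f_u(0)=0$, subtracting the two formulas in (3) gives

$$
m\big(\mathbb Ef_u(Y_m)-\mathbb Ef_u(V_m)\big)=\frac{m\,\mathbb Ef_u(R_m)}{\mathbb E\tau_m}. \tag{4}
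$$

Steps 1 and 2 evaluate the two sides of (4). Steps 3–5 identify the limit law.

### Step 1. The right side of (4)

We claim that

$$
\frac{m\,\mathbb Ef_u(R_m)}{\mathbb E\tau_m}\longrightarrow-\frac{1-p}2\,u^T\Sigma u. \tag{5}
$$

If $\tau_m=1$, then $R_m=\beta_m\xi_1$. Otherwise $|\beta_m\xi_1|\ge\gamma_m\underline r$, while $|R_m|\le\gamma_m\overline r$. In both cases

$$
|R_m|\le(\overline r/\underline r)\,|\beta_m\xi_1|. \tag{6}
$$

As $|f_u(x)|\le\frac12\langle u,x\rangle^2$, all the variables $mf_u(R_m)$ are dominated by one constant multiple of $|\xi_1|^2$. This proves (5) when $\widehat\tau=\infty$.

Suppose $\widehat\tau<\infty$. Then $\tau$ is a positive integer a.s., $\mathbb P(\tau_m\neq\tau)\to0$, and $\mathbb E\tau\le\widehat\tau$ by Fatou's lemma. Put $S_n=\xi_1+\dots+\xi_n$. By (2), $\alpha_m\to1$ in probability, so induction on $n$ gives $\sqrt m\,X^m_n\to S_n$ in probability for each fixed $n$. Hence $\sqrt m\,R_m\to S_\tau$ in probability. Since $f_u(x)=-\frac12\langle u,x\rangle^2+O(|x|^3)$, dominated convergence yields

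$$
m\,\mathbb Ef_u(R_m)\longrightarrow-\tfrac12\mathbb E\langle u,S_\tau\rangle^2=-\tfrac12\,\mathbb E\tau\cdot u^T\Sigma u .
$$

The last equality is Wald's identity. To check it, note that $\xi_n$ is independent of $(\xi_1,\dots,\xi_{n-1},\mathbf 1\{\tau_m\ge n\})$, and that independence is preserved under limits in probability. So the terms of

$$
\langle u,S_\tau\rangle=\sum_{n\ge1}\langle u,\xi_n\rangle\mathbf 1\{\tau\ge n\}
$$

are orthogonal in $L^2$, with summable squared norms $u^T\Sigma u\;\mathbb P(\tau\ge n)$. Dividing by $\mathbb E\tau_m\to\widehat\tau$ proves (5).

### Step 2. The left side of (4), and convergence

Fix $u$ with $\sigma(u)=1$, that is, $u^T\Sigma u=2a$. Put $\psi_m(t)=\mathbb Ee^{it\langle u,V_m\rangle}$. Since $\mathbb E|V_m|^2=O(1)$, the derivatives $\psi_m'$ and $\psi_m''$ are bounded uniformly in $t$ and $m$.

Fix $t>0$. Taylor's formula, (1) and (2) give

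$$
\mathbb E\psi_m(\alpha_mt)=\psi_m(t)-\frac{at}m\psi_m'(t)+o(1/m),\qquad
\mathbb Ee^{it\beta_m\langle u,\xi\rangle}=1-\frac{at^2}m+o(1/m).
$$

Multiplying these and using $Y_m\overset d=\alpha_mV_m+\beta_m\xi$, we get

$$
\mathbb Ee^{it\langle u,Y_m\rangle}-\psi_m(t)=-\frac{at}m\big(\psi_m'(t)+t\psi_m(t)\big)+o(1/m). \tag{7}
$$

Also $m(\mathbb EY_m-\mathbb EV_m)=m(1-1/\mathbb E\alpha_m)\,\mathbb EY_m\to-a\mu$. So the left side of (4), with $tu$ in place of $u$, is

$$
-at\big(\psi_m'(t)+t\psi_m(t)-i\langle u,\mu\rangle\big)+o(1).
$$

By (5), the right side tends to $-a(1-p)t^2$. Therefore

$$
\psi_m'(t)+t\psi_m(t)\longrightarrow i\langle u,\mu\rangle+(1-p)t\qquad\text{for every }t>0.
$$

The left side equals $e^{-t^2/2}\big(e^{t^2/2}\psi_m(t)\big)'$ and is uniformly bounded on bounded intervals. Multiply by $e^{t^2/2}$ and integrate from $0$. Bounded convergence and $\psi_m(0)=1$ give

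$$
\psi_m(t)\longrightarrow1-p+pe^{-t^2/2}+i\langle u,\mu\rangle F(t).
$$

By (7), $\mathbb Ee^{it\langle u,Y_m\rangle}$ has the same limit. Removing the normalisation, we have for every $u\in\mathbb R^d$

$$
\mathbb Ee^{i\langle u,Y_m\rangle}\longrightarrow\Phi(u):=1-p+pe^{-\sigma(u)^2/2}+i\,\frac{\langle u,\mu\rangle}{\sigma(u)}F(\sigma(u)). \tag{8}
$$

Since $0\le F(t)\le t$ for $t\ge0$, the function $\Phi$ is continuous at $0$. By Lévy's continuity theorem, $Y_m$ converges in distribution to a vector $Y$ with characteristic function $\Phi$.

### Step 3. The atom, and (i)

Taking real parts in (8) and using uniqueness of Fourier transforms, we obtain

$$
\tfrac12\big(\operatorname{Law}(Y)+\operatorname{Law}(-Y)\big)=(1-p)\delta_0+p\,g(x)\,dx. \tag{9}
$$

In particular, $\mathbb P(Y=0)=1-p$.

If $p=0$, then $Y=0$, and (8) forces $\mu=0$. All assertions then hold with $Z$ of density $g$.

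Assume from now on that $p>0$, and let $Z$ have the law of $Y$ conditioned on $Y\ne0$. Then $Y\overset d=BZ$ and $\Phi=1-p+p\varphi_Z$, which is (i). By (9), $Z$ has a density $f_Z$ satisfying

$$
0\le f_Z\le2g. \tag{10}
$$

### Step 4. Part (iii), and (ii) for $d=1$

We have

$$
F(t)=\int_0^\infty\sin(tx)\,e^{-x^2/2}\,dx,
$$

because both sides vanish at $0$ and solve $y'=1-ty$. For the right side, this follows by integrating by parts.

Let $v\neq0$. By (i), the characteristic function of $\langle v,Z\rangle/\sigma(v)$ is

$$
e^{-t^2/2}+i\theta_v\sqrt{2/\pi}\,F(t)=\int_{\mathbb R}e^{itx}\,(1+\theta_v\operatorname{sgn}x)\frac{e^{-x^2/2}}{\sqrt{2\pi}}\,dx.
$$

A finite signed measure is determined by its Fourier transform. Hence $\langle v,Z\rangle/\sigma(v)$ has density $(1+\theta_v\operatorname{sgn}x)e^{-x^2/2}/\sqrt{2\pi}$. A density is nonnegative, so $|\theta_v|\le1$, and (iii) follows.

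For $d=1$, taking $v=1$ gives

$$
f_Z(x)-g(x)=\theta_1\operatorname{sgn}(x)\,g(x)=\frac{a\mu}{p\Sigma}\operatorname{sgn}(x)\,e^{-ax^2/\Sigma}=\frac{\mu x}{p\Sigma}\cdot\frac{a^{3/2}}{\sqrt\Sigma}\,h(aq(x)),
$$

which is (ii).

### Step 5. Part (iv), and (ii) for $d\ge2$

By (10), $f_Z\in L^2(\mathbb R^d)$. So $\varphi_Z\in L^2(\mathbb R^d)$ by Plancherel's theorem. For $t\ge2$,

$$
F(t)\ge e^{-t^2/2}\int_0^t\frac st\,e^{s^2/2}\,ds=\frac{1-e^{-t^2/2}}t\ge\frac1{2t}.
$$

Taking imaginary parts in (i) therefore gives

$$
|\varphi_Z(u)|\ge\frac{|\langle u,\mu\rangle|}{2p\,\sigma(u)^2}\qquad\text{whenever }\sigma(u)\ge2.
$$

The right side is homogeneous of degree $-1$. If $\mu\neq0$, polar coordinates show that the integral of its square over $\{\sigma\ge2\}$ is a positive multiple of $\int_2^\infty r^{d-3}\,dr$. This is infinite for $d\ge2$, a contradiction.

Hence $\mu=0$. Then $f_Z=g$ by (i), and $\widetilde f=0$ by its definition. This proves (iv) and (ii), and completes the proof of the theorem. $\square$

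## 4. Proof of the lemma

Fix a large $m$ and drop it from the notation. In particular, $\mathbb E\alpha^2<1$.

**(a) The set $D$ can be reached.** *For every $L>0$ there are $k\ge1$ and $\delta>0$ such that the free recursion, started at any $x$ with $|x|\le L$, lies in $D$ at time $k$ with probability at least $\delta$.*

The support of $\alpha$ contains a point $s\in[d/(d+1),1)$. Otherwise $1-\alpha\le(d+1)(1-\alpha)^2$ a.s., which contradicts (2) for large $m$.

The origin lies in the convex hull of $\operatorname{supp}\xi$. Otherwise $\langle w,\xi\rangle\ge0$ a.s. for some $w\ne0$, which is impossible for a centred variable of positive variance. By Carathéodory's theorem, $0\in\Delta:=\operatorname{conv}\{z_0,\dots,z_d\}$ for some $z_i\in\operatorname{supp}\xi$.

In any convex combination of the $z_i$, some weight is at least $1/(d+1)\ge1-s$. So every $y\in\Delta$ can be written as $(1-s)z_i+sy'$ with $y'\in\Delta$. Iterating from $y=0$ gives indices $i_0,i_1,\dots$ with $\sum_{j\ge0}s^jz_{i_j}=0$.

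With coefficients $s,\dots,s$ and noise values $z_{i_{k-1}},\dots,z_{i_0}$, the recursion takes $x$ to

$$
s^kx+\beta\sum_{j<k}s^jz_{i_j}.
$$

For large $k$, this has norm less than $\gamma\underline r/2$ for all $|x|\le L$. By continuity, all inputs in a small neighbourhood of these values take every such $x$ into $B(0,\gamma\underline r)\subseteq D$. That neighbourhood has positive probability, which proves (a).

**(b) Moment bounds.** Put $C=\beta^2\mathbb E|\xi|^2/(1-\mathbb E\alpha^2)$, which is bounded in $m$ by (1). Then

$$
\mathbb E\big(|X_{n+1}|^2-|X_n|^2\,\big|\,X_0,\dots,X_n\big)=(1-\mathbb E\alpha^2)\,(C-|X_n|^2).
$$

Let $T=\min(\tau,M)$ for an integer $M$, where $\tau$ now stands for $\tau_m$. Summing over $n<T$ and using $|X_T|^2\ge0=|X_0|^2$ gives

$$
\mathbb E\sum_{n<T}|X_n|^2\le C\,\mathbb ET. \tag{11}
$$

Take $L=\sqrt{2C}$. By (11), the expected number of $n<T$ with $|X_n|>L$ is at most $\mathbb ET/2$. So (a) and the Markov property give

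$$
\frac{\mathbb ET}2\le\sum_{n\ge0}\mathbb P(\tau>n,\ |X_n|\le L)\le\frac1\delta\sum_{n\ge0}\mathbb P(n<\tau\le n+k)\le\frac k\delta .
$$

Letting $M\to\infty$ shows that $\mathbb E\tau<\infty$. Thus the right sides of (3) define two probability laws, which we call $\pi$ and $\nu$ respectively. By (11), $V\sim\nu$ satisfies $\mathbb E|V|^2\le C$.

**(c) Stationarity.** The pair $(X_n,\mathbf 1\{\tau>n\})$ is independent of $(\alpha_{n+1},\xi_{n+1})$. Hence (3) gives $\alpha V+\beta\xi\sim\pi$. The map $y\mapsto y\mathbf 1\{y\notin D\}$ fixes $X_1,\dots,X_{\tau-1}$ and sends $X_\tau$ to $0=X_0$, so it sends $\pi$ to $\nu$. Together, these two facts show that $\pi$ is stationary.

**(d) Uniqueness.** Let $\pi'$ be any stationary law, and start the restarted chain from $\pi'$. Splitting according to the last visit to $D$ before time $M$ gives

$$
\pi'(\cdot)\ge\pi'(D)\sum_{n=1}^M\mathbb P(X_n\in\cdot\,,\ \tau\ge n).
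$$

Letting $M\to\infty$, we get $\pi'\ge c\pi$ with $c=\pi'(D)\,\mathbb E\tau$. Since $\pi(D)=1/\mathbb E\tau$, the nonnegative invariant measure $\pi'-c\pi$ gives no mass to $D$.

The restarted chain follows the free recursion until it visits $D$. By (a), it therefore visits $D$ with positive probability from every state, so every nonzero invariant measure charges $D$. Hence $\pi'=c\pi$, and comparing total masses gives $\pi'=\pi$. $\square$

## 5. Two remarks on dimension $d\ge2$

**The hypothesis on the means is superfluous.** By the lemma, $\mathbb EY_m$ is bounded. The proof in Section 3 applies along any subsequence on which $\mathbb EY_m$ converges, and (iv) shows that the limit is $0$. So for $d\ge2$ the hypotheses on $\tau_m$ alone imply

$$
\mathbb EY_m\to0,\qquad \operatorname{Law}(Y_m)\Rightarrow(1-p)\,\delta_0+p\,\mathcal N(0,\Sigma/(2a)).
$$

**A check of (iv) against the density formula.** For $d=3$, $a=1$ and $\Sigma=I$, formula (ii) reads

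$$
\widetilde f(x)=\frac{\langle\mu,x\rangle}{\pi p}\,e^{-|x|^2}\Big(\frac1{|x|}+\frac1{2|x|^3}\Big).
$$

If $\mu\ne0$, this tends to $-\infty$ along $x=-\varepsilon\mu$ as $\varepsilon\downarrow0$, while $g$ is bounded. So $g+\widetilde f$ is a probability density only when $\mu=0$, in agreement with (iv).
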